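# A one-page proof that graphs covered by $k$ shortest paths have pathwidth $O(k^2)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baste, De Meyer, Giocanti, Objois and Picavet proved that a graph whose edges can be covered by $k$ shortest paths has pathwidth $O(k^4)$. We give a short, self-contained proof by induction on $k$, using the triangle inequality and one double count. The proof gives the bound $8k(k+1)$ and only needs the paths to cover the vertices. It therefore also improves the best previous bounds, which were $O(k^2\log k)$ for edge covers and $O(k^3)$ for vertex covers.

## 1. Introduction

Graphs are finite, simple and undirected. A *geodesic* is a shortest path between its two ends.

### Previous results

Dumas, Foucaud, Perez and Todinca [4] proved that a graph covered by $k$ geodesics has pathwidth at most exponential in $k$, and asked for a polynomial bound. The main theorem of Baste et al. [1] gives the bound $O(k^4)$ when the geodesics cover all edges. Chen, Foucaud, Hung, Klasing, Lorieau and Rossmanith [3] improved this bound and gave the first polynomial bound when only the vertices are covered. They also showed that the pathwidth can be $\Omega(k\log k)$ in both settings.

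| Source | Edges covered | Vertices covered |
|---|---|---|
| Dumas et al. [4] | $O(3^k)$ | $O(k\,3^k)$ |
| Baste et al. [1] | $720k^4+4k^2+6k$ | not treated |
| Chen et al. [3] | $O(k^2\log k)$ | $O(k^3)$ |
| This paper | $8k(k+1)$ | $8k(k+1)$ |

### What is new

**Theorem 1.** *If the vertices of a graph $G$ can be covered by at most $k$ geodesics, then $\operatorname{pw}(G)\le 8k(k+1)$.*

Paths that cover all edges also cover all non-isolated vertices, and each isolated vertex can be given its own bag. So Theorem 1 implies the main theorem of [1], with a better bound.

**Corollary 2.** *If the edges of a graph $G$ can be covered by $k$ geodesics, then $\operatorname{pw}(G)\le 8k(k+1)$.*

Our main contribution is the simplicity of the proof. For comparison, the earlier polynomial bounds are obtained as follows.

* The $O(k^4)$ proof in [1] reroutes the cover into a "reduced" family and splits the paths into good and bad parts. It then separates the bad parts from a fixed path, using a case analysis and an inductive construction with five invariants.
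* The $O(k^2\log k)$ proof in [3] takes the separator constructed in [1] as an input. It combines this with a treewidth bound derived from the theorem of Campbell et al. [2] on graphs of linear growth.
* The $O(k^3)$ proof in [3] combines the same treewidth bound with an extension of the recursive branching construction of [4].

Our proof uses none of these results. It never modifies the paths or examines how two of them intersect.

The idea is to run a breadth-first search from a vertex that *minimises the sum of the distances to the $k$ paths*. Let $W$ be this minimum plus $k$. Because the root is close to the paths, the layers of size $O(k)$ cut the graph into pieces with $O(W)$ vertices. Because no vertex is closer, each piece can be split by deleting $O(k)$ vertices into parts that each avoid one of the paths. Induction applies to these parts, so each path costs $O(k)$.

## 2. Preliminaries

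A *path decomposition* of a graph is a nonempty sequence of vertex sets, called *bags*, such that the bags containing any given vertex form a nonempty interval, and every edge has both ends in some bag. Its *width* is the largest size of a bag minus one. The *pathwidth* $\operatorname{pw}(G)$ is the minimum width of a path decomposition of $G$. The empty graph has a single empty bag and pathwidth $-1$.

Pathwidth does not increase when we pass to a subgraph. For $S\subseteq V(G)$ we write $\operatorname{pw}(S)$ for $\operatorname{pw}(G[S])$. We use the usual way of gluing path decompositions.

**Observation 3.** *Let $n\ge1$, and let $X_0,S_1,X_1,\dots,S_n,X_n$ partition the vertices of a graph $H$ into possibly empty sets. If every edge has both ends in $X_{j-1}\cup S_j\cup X_j$ for some $j$, then*
$$\operatorname{pw}(H)\le \max_{1\le j\le n}\bigl(|X_{j-1}|+\operatorname{pw}(H[S_j])+|X_j|\bigr).$$

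*Proof.* Add $X_{j-1}\cup X_j$ to every bag of an optimal path decomposition of $H[S_j]$, and concatenate the resulting sequences for $j=1,\dots,n$. ∎

In particular, the pathwidth of a nonempty graph is the largest pathwidth of one of its components.

## 3. Proof of Theorem 1

We use induction on $k$. For $k=0$ the graph is empty. Let $k\ge1$, and let the geodesics $P_1,\dots,P_k$ cover $V(G)$. We may assume that $G$ is connected, since otherwise each component is covered by fewer than $k$ geodesics.

Put $p=8k(k-1)$. Any $k-1$ of the paths remain geodesics in the subgraph induced by their vertices. So the induction hypothesis gives
$$\operatorname{pw}(S)\le p\qquad\text{whenever $S\subseteq V(G)$ is disjoint from some $P_i$.}\tag{1}$$

Let $d$ denote distance in $G$, and let $d_i(v)$ be the distance from $v$ to the nearest vertex of $P_i$. Define
$$W=\min_{v\in V(G)}\ \sum_{i=1}^k\bigl(d_i(v)+1\bigr),$$
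and let $o$ be a vertex attaining the minimum. Note that $W\ge k>0$.

**Claim A.** *Every $S\subseteq V(G)$ satisfies $\operatorname{pw}(S)\le p+k|S|/W$.*

*Proof.* We use induction on $|S|$; the case $S=\emptyset$ is trivial. For $1\le i\le k$ and integers $t\ge0$, let
$$X_{i,t}=\{v\in S: d_i(v)=t\},\qquad Y_{i,t}=\{v\in S: d_i(v)\ge t\}.$$
Each $v\in S$ lies in $X_{i,t}$ for exactly $k$ pairs $(i,t)$, and in $Y_{i,t}$ for exactly $\sum_i(d_i(v)+1)\ge W$ pairs. Therefore
$$\sum_{i,t}|X_{i,t}|\le \frac kW\sum_{i,t}|Y_{i,t}|.$$
Hence, for some pair $(i,t)$, the sets $X=X_{i,t}$ and $Y=Y_{i,t}$ satisfy $Y\ne\emptyset$ and $|X|\le k|Y|/W$.

The function $d_i$ changes by at most one along an edge, so no edge joins $S\setminus Y$ to $Y\setminus X$. The set $Y\setminus X$ is disjoint from $P_i$, because $d_i>t\ge0$ on it, so (1) applies to it. The set $S\setminus Y$ is smaller than $S$, so the claim holds for it. Observation 3, applied to the partition $\emptyset,\ S\setminus Y,\ X,\ Y\setminus X,\ \emptyset$ of $S$, now gives
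$$
\begin{aligned}
\operatorname{pw}(S)&\le |X|+\max\{\operatorname{pw}(S\setminus Y),\ \operatorname{pw}(Y\setminus X)\}\\
&\le \frac{k|Y|}{W}+p+\frac{k|S\setminus Y|}{W}\;=\;p+\frac{k|S|}{W}.\qquad ∎
\end{aligned}
$$

For $t\ge0$, define the *layer* $L_t=\{v\in V(G):d(o,v)=t\}$. Call a layer *thin* if it has at most $4k$ vertices, and *thick* otherwise.

**Claim B.** *If $S=L_a\cup\dots\cup L_{a+m-1}$ is a union of $m$ consecutive thick layers, then $|S|\le 8W$.*

*Proof.* Let $q_i$ be a vertex of $P_i$ nearest to $o$. By the triangle inequality, every $v\in S$ satisfies
$$a-d_i(o)\ \le\ d(q_i,v)\ \le\ a+m-1+d_i(o).$$
This range contains $m+2d_i(o)$ integers. Since $P_i$ is a geodesic through $q_i$, it has at most two vertices at any given distance from $q_i$. The paths cover $S$, so
$$|S|\le\sum_{i=1}^k 2\bigl(m+2d_i(o)\bigr)\le 2km+4W.$$
The $m$ layers are thick, so $2km\le |S|/2$. Hence $|S|\le 8W$. ∎

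Let $L_h$ be the first empty layer. List the thin layers among $L_0,\dots,L_h$ in order as $T_0,\dots,T_n$. Thus $T_0=L_0=\{o\}$ and $T_n=L_h$. Let $S_j$ be the union of the layers strictly between $T_{j-1}$ and $T_j$; it may be empty.

Claim B gives $|S_j|\le 8W$, so Claim A gives $\operatorname{pw}(S_j)\le p+8k$. The ends of any edge lie in equal or consecutive layers. So Observation 3 applies to $T_0,S_1,T_1,\dots,S_n,T_n$ and yields
$$\operatorname{pw}(G)\le 4k+(p+8k)+4k=8k(k+1).$$
This proves Theorem 1. ∎

## 4. Remarks

**Sources of the ideas.** Breadth-first layers were first applied to this problem in [4]. Cutting a graph at small layers goes back at least to Lipton and Tarjan [7], and thin and thick layers are used in [2]. Claim B is a version, for annuli, of the observation in [3] that a geodesic has $O(r)$ vertices in a ball of radius $r$.

In Claim A, the separator $X$ is charged to the removed set $Y$, as in the region-growing method of Leighton and Rao [6]. Averaging over an index $i$ and a threshold $t$ is a deterministic form of the rounding scheme of Kleinberg and Tardos [5]. The new ingredient is the choice of the root $o$. It makes the same number $W$ appear in both claims and cancel, which allows the induction on $k$.

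**What is not recovered.** The longer argument of [1] gives a structural by-product that ours does not: in the edge-covered case, deleting $O(k^4)$ vertices leaves a graph of pathwidth $O(k)$. The exact bounds of [1] for $k\le3$ are also separate results.

**The remaining gap.** By Theorem 1 and [3, Theorem 20], the largest pathwidth of a graph covered by $k$ geodesics is $O(k^2)$, and is $\Omega(k\log k)$ for infinitely many $k$. This holds for both vertex covers and edge covers. The true order of growth remains open.
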